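\documentclass[11pt]{article}

\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\T}{\mathsf T}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\aut}{aut}

\title{A short proof of the sharp terminal leave\\ in hypergraph removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delete random copies of a fixed strictly $k$-balanced $k$-graph $F$ from
$K_n^{(k)}$ until none is left. Keevash showed that the number of remaining
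edges, suitably scaled, converges in $L^2$ to an explicit constant, which is
$1/(2\sqrt2)$ for triangles. We give a short self-contained proof, with a
polynomial rate. It does not use the trajectory estimates of Joos and K\"uhn,
on which the earlier proofs rest. One fact controls the process from start to
finish: the walk between edges of a common copy of $F$ is almost annihilated by
a fixed polynomial with nonnegative roots.
\end{abstract}

\section{Introduction}

The random $F$-removal process begins with the complete $k$-graph on $n$
vertices. While a copy of $F$ is present, it picks one uniformly at random and
deletes its edges. When $F$ is a triangle, the graph $G$ left at the end
satisfies
\[
 \frac{e(G)}{n^{3/2}}\xrightarrow{L^2}\frac1{2\sqrt2}.
\]
We give a new proof of this and of its extension to every strictly
$k$-balanced $F$ (Theorem~\ref{thm:main}).

The order $n^{3/2}$ was conjectured by Bollob\'as and Erd\H{o}s in 1990. After
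bounds of Spencer~\cite{Spencer}, R\"odl and Thoma~\cite{RT} and
Grable~\cite{Grable}, the exponent was established by Bohman, Frieze and
Lubetzky~\cite{BFL}. Joos and K\"uhn~\cite{JK} found the exponent for all
strictly $k$-balanced $F$ and conjectured the constant. The triangle case was
proved in a manuscript of OpenAI~\cite{OpenAI} and by Keevash~\cite{Keevash},
who also proved the general case.

Both of those proofs import the long analysis of~\cite{JK} to get near the end
of the process. They then control what remains by a separate spectral
argument. We replace these two ingredients by a single elementary estimate,
Theorem~\ref{thm:stable}. Beyond standard probability and linear algebra, the
only result we quote is the sunflower lemma.

\subsubsection*{Statement on AI use and attribution}

This paper was written by an AI system. Part~II follows the plan
of~\cite{Keevash,OpenAI}, from which we take the handoff, the backwards query,
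the product equations on an independent tree and their bootstrap, and the
factorial bound for visiting a path. The tree heuristic goes back to
Spencer~\cite{Spencer}, and the query order to Nguyen and Onak~\cite{NO}
(see also~\cite{YYI}). Closing a long walk in a unique way, and the case
division in Lemma~\ref{lem:safe}, are adapted from~\cite{Keevash}, which also
exploits the bounded number of eigenvalues of a walk on the complete
hypergraph. Tracking chains of copies of $F$, and counting long chains from
both ends, are ideas of~\cite{BFL,JK}. The density of cyclic unions in
Section~\ref{sec:cycles} is from~\cite{JK}. The moment bound in
Section~\ref{sec:track} is the method of~\cite{JR}, applied to safe
extensions in the sense of~\cite{SpencerExt}.

What we believe to be new is Theorem~\ref{thm:stable}, its proof by
cancellation along sunflowers, and its use on both sides of the handoff. We do
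not reprove the general matching theorem that serves as the tool
in~\cite{Keevash}, and we do not treat the pseudorandom initial hypergraphs
allowed in~\cite{JK}.

\subsubsection*{Contents of the paper}

Section~\ref{sec:motivation} explains the idea for triangles.
Section~\ref{sec:reduction} states the theorem and reduces it to three
propositions. Part~I proves the stability estimate and uses it to reach the
handoff. Part~II uses it again to finish the process.

\section{Motivation and proof strategy}\label{sec:motivation}

This section is informal, and $F$ is a triangle throughout it.

\subsection{The same equation before and after the handoff}

Run the process so that the density at time $\tau$ is about $p=\ee^{-\tau}$.
Write $(1+y_e)np^2$ for the number of common neighbours of a pair $e$. A
triangle on $e$ is lost at a rate set by the codegrees of its other two edges,
so
\[
 y'\approx-2\T y+\text{noise},
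\]
where $\T$ averages over the edges lying in a triangle with $e$. If we use
only $\|\T\|\approx1$, errors can grow by $\ee^{2\tau}=p^{-2}$. Noise of size
$n^{-1/2}$ then takes over at $p=n^{-1/4}$, which is the familiar barrier of
$n^{7/4}$ edges.

Near the end, the codegrees are no longer concentrated. We therefore freeze
the graph while they are still a small power of $n$, and compute the survival
probability of each edge on a tree. The relative errors in these probabilities
obey the same linear equation. In both phases the available time is
$O(\log n)$, so it is enough to show that errors grow polynomially in time.

\subsection{Stability from cancellation}

In $K_n$ the eigenvalues of $\T$ are close to $1$, $\frac12$ and $0$. This
suggests looking at $\chi(x)=x(x-\frac12)(x-1)$. If $\chi(\T)^M\approx0$ for a
fixed $M$, then $y,\T y,\dots,\T^{3M-1}y$ satisfy a closed linear system with
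no exponentially growing solution, which is what we need.

Powers of $\T$ count chains of triangles. The terms of $\chi(\T)$ cancel if we
record only how the first and last edges of a chain overlap. For a short chain
in a sparse graph this loses too much information. However, every long chain
contains a stretch along which many edges form a sunflower. Such a stretch has
the expected number of embeddings between any two ends, so only the overlap of
its ends matters. The cancellation takes place on that stretch.

These counts are needed only to relative error $\eps$, and they follow from
codegree errors of size $\eps^2$. In return they give codegree errors of size
about $\eps^3$, so the argument sustains itself.

\section{The removal theorem and handoff}\label{sec:reduction}

Fix a $k$-graph $F$ with $m$ vertices and $r$ edges. Put $a=m-k$, $b=r-1$ and
$\rho=b/a$. The \emph{excess} of a $k$-graph $S$ is
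\[
 \exc(S)=e(S)-1-\rho\,(v(S)-k),
\]
so $\exc(F)=0$. We assume that $F$ is \emph{strictly $k$-balanced}: $r\ge3$,
and every proper subhypergraph with at least two edges has negative excess.
Then
\begin{equation}\label{eq:balance}
 \exc(F')\le0\quad\text{for every $F'\subseteq F$ with at least one edge.}
\end{equation}
In particular $F$ has no isolated vertex, and we identify a copy of $F$ with
its edge set. Also $\rho>1/k$, since two edges span at most $2k$ vertices.
Let $H_{\rm fin}$ be the final $k$-graph of the $F$-removal process from
$K_n^{(k)}$.

\begin{theorem}[Terminal leave]\label{thm:main}
For every strictly $k$-balanced $F$ there is $c>0$ such that
\[
 \E\left[\left(\frac{e(H_{\rm fin})}{n^{k-1/\rho}}-C_F\right)^2\right]=O(n^{-c}),
 \quad\text{where}\quad
 C_F=\frac1{k!}\left(\frac{r(r-1)k!}{\aut(F)}\right)^{-1/(r-1)}.
\]
\end{theorem}

\subsection{Typical hypergraphs}

Fix $0<\eta<\min\{1,k-1/\rho\}$, later taken small in terms of $F$, and put
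\[
 \eps=n^{-\eta/10},\qquad R=\lceil k+1+k/\eta\rceil,\qquad
 M=k!R^k,\qquad L=(k+1)M.
\]
Throughout, $n$ is large. Implicit constants may depend on $F$ and $\eta$,
except that those in $O_F(\cdot)$ depend only on $F$.

We use continuous time $\tau\ge0$, with
\[
 p=\ee^{-\tau},\qquad d=\frac{rk!}{\aut(F)}\,n^ap^b .
\]
Start from $H_0=K_n^{(k)}$, and delete each copy of $F$ present in $H_\tau$ at
rate $1/d$. Each jump deletes a uniformly random copy, so this process ends in
$H_{\rm fin}$. The \emph{handoff time} $\tau_\star=O(\log n)$ is defined by
$np^\rho=n^\eta$. Write $p_\star$, $D$ and $H_\star$ for $p$, $d$ and $H_\tau$
at that time. Thus $D=\Theta(n^{a\eta})$.

\paragraph{Chains.}
A \emph{step} is a pair $(f,f')$ of distinct edges of $F$, each with an
ordering of its vertices. A \emph{word} $w$ of length $\ell$ is a sequence of
steps $(f_1,f_1'),\dots,(f_\ell,f_\ell')$. Its \emph{chain} $C_w$ is obtained
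from disjoint copies $F_1,\dots,F_\ell$ of $F$, called \emph{blocks}, by
identifying $f_i'$ in $F_i$ with $f_{i+1}$ in $F_{i+1}$, respecting the
orderings. It has $k+\ell a$ vertices and $1+\ell b$ edges. Its \emph{links}
are $e_0=f_1$ and $e_i=f_i'$ for $1\le i\le\ell$.

An interior link $e_h$ splits $C_w$ into two chains whose vertex sets meet
exactly in $e_h$. So a vertex in two links lies in all links between them, and
the links are distinct.

A \emph{sunflower} is a family of sets whose pairwise intersections all equal
one set, its \emph{core}. The sunflower lemma~\cite{ER} says that any family of
more than $k!(R-1)^k$ distinct $k$-sets contains a sunflower with $R$ members.
Call $C_w$ a \emph{sunflower chain} if some $R$ of its links, including $e_0$
and $e_\ell$, form a sunflower. Splitting at a third member shows that $e_0$
and $e_\ell$ are then the only edges inside $e_0\cup e_\ell$.

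\paragraph{Templates.}
A \emph{template} $(C,I)$ is a $k$-graph $C$ with a set $I$ of root vertices.
The edges not inside $I$ are \emph{tested}. Given a $k$-graph $H$ on $[n]$, an
\emph{extension} of an injection $\psi:I\to[n]$ is an injection
$V(C)\to[n]$ that agrees with $\psi$ and maps all tested edges into $H$. Let
$X_{C,\psi}$ be the number of extensions divided by
\[
 \phi_{C,I}=n^{v(C)-|I|}p^{e(C)-e(C[I])}.
\]
For $x\in[n]\setminus\psi(I)$, define $X^x_{C,\psi}$ in the same way, counting
only extensions whose image contains $x$. We \emph{track} the following
finitely many templates:
\begin{itemize}[nosep]
\item a single edge, with $I=\emptyset$;
\item each chain of length at most $L$, with $I=e_0$;
\item each sunflower chain of length at most $L$, with $I=e_0\cup e_\ell$.
\end{itemize}

For any $k$-set $e$, let $d_e$ be the number of copies $A\ni e$ of $F$ with
$A-e\subseteq H$, and put $y_e=d_e/d-1$. We call $H$ \emph{typical} at time
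$\tau$ if, for all $e$, all tracked templates and all $\psi$ and $x$,
\[
 \text{(T1)}\ \ |y_e|\le\eps^2,\qquad
 \text{(T2)}\ \ |X_{C,\psi}-1|\le\eps,\qquad
 \text{(T3)}\ \ X^x_{C,\psi}\le\eps^8 .
\]

\subsection{Proof of the theorem}

Let $\mathcal G$ be the event that $H_\tau$ is typical for all
$\tau\le\tau_\star$.

\begin{proposition}[Handoff]\label{prop:handoff}
We have $\Prb(\mathcal G)=1-n^{-\omega(1)}$. Moreover,
$\Prb(\mathcal G,\ S\subseteq H_\star)\le2p_\star^{|S|}$ for every family $S$
of boundedly many $k$-sets.
\end{proposition}

The \emph{incidence graph} of $H_\star$ is the bipartite graph joining each
copy of $F$ in $H_\star$ to its $r$ edges. Put $\kappa=26$. Call a copy
\emph{bad} if two different non-backtracking walks from it in this graph, of
length at most $2\kappa$, have the same endpoint. Let $N=e(H_\star)$, let
$\beta N$ be the number of bad copies, and put
\[
 Q(t)=(1+bDt)^{-1/b}.
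\]

\begin{proposition}[Continuation]\label{prop:cont}
If $H_\star$ is typical then
\[
 \E\left[\left(\frac{e(H_{\rm fin})}{NQ(1)}-1\right)^2\,\middle|\,H_\star\right]
 =O\left(\eps^2+D^{24}\beta+D^{18}/N\right).
\]
\end{proposition}

\begin{proposition}[Short cycles]\label{prop:cycles}
We have $\E[\beta\one_{\mathcal G}]=O(n^{-1/b+O_F(\eta)})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Propositions~\ref{prop:handoff}--\ref{prop:cycles}]
On $\mathcal G$, condition (T2) for a single edge gives
$N=(1+O(\eps))n^kp_\star/k!$. Hence $N=\Omega(n^{k-1/\rho})$ and
\[
 NQ(1)=(1+O(\eps))\frac{n^kp_\star}{k!}(bD)^{-1/b}
 =(1+O(\eps))\,C_Fn^{k-1/\rho}.
\]
Take $\eta$ small in terms of $F$. By Proposition~\ref{prop:cycles}, the
bound in Proposition~\ref{prop:cont} then has expectation $O(\eps^2)$ on
$\mathcal G$. The complement of $\mathcal G$ contributes $n^{-\omega(1)}$,
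since $e(H_{\rm fin})\le n^k$. The theorem follows with $c=\eta/5$.
\end{proof}

\part{Before the handoff}

We first prove a deterministic fact about typical hypergraphs. We then use it
to show that the process stays typical.

\section{Stability of the edge walk}\label{sec:stable}

Fix $H$ and $\tau$. Our matrices are indexed by ordered $k$-sets in $[n]$. The
norm of a vector is its largest absolute entry, and the norm of a matrix is its
largest absolute row sum.

For a step $\alpha=(f,f')$, consider the injections $V(F)\to[n]$ that map $f$
to $\be$, map $f'$ to $\be'$, and map all edges other than $f$ into $H$. Let
$K_\alpha(\be,\be')$ be their number divided by $n^ap^b$. Let $\T$ be the
average of $K_\alpha$ over all steps. There are $rk!$ choices of $f$, and each
copy of $F$ is the image of $\aut(F)$ injections. So for a function $z$ of
unordered $k$-sets,
\begin{equation}\label{eq:T}
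 (\T z)_e=\frac1{bd}\sum_{\substack{A\ni e\\A-e\subseteq H}}\ \sum_{u\in A-e}z_u,
 \qquad\text{and in particular}\qquad \T\one=\one+y .
\end{equation}

\begin{theorem}[Stability]\label{thm:stable}
There is a monic polynomial $P(x)=\sum_\ell P_\ell x^\ell$ of degree $L$,
depending only on $F$ and $\eta$ and with all roots in $[0,1]$, such that
$\|P(\T)\|=O(\eps)$ whenever $H$ is typical.
\end{theorem}

Both applications of this theorem go through the next lemma.

\begin{lemma}[Polynomial growth]\label{lem:ode}
Let $u_0,\dots,u_L$ be bounded measurable real functions on $[0,t]$. Suppose
that throughout this interval
\[
 \Bigl|u_\ell(\tau)+b\int_0^\tau u_{\ell+1}\Bigr|\le\delta\quad(0\le\ell<L),
 \qquad
 \Bigl|\sum_\ell P_\ell u_\ell(\tau)\Bigr|\le\delta .
\]
Then $\sup|u_0|=O(\delta(1+t)^L)$.
\end{lemma}

\subsection{Proof modulo lemmas}

The \emph{pattern} $\sigma_w$ of a word $w$ is the set of pairs $(i,j)$ such
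that the $i$th vertex of the first link of $C_w$ is the $j$th vertex of the
last link.

\begin{lemma}[Patterns cancel]\label{lem:pattern}
There is a monic polynomial $\chi(x)=\sum_{\ell=1}^{k+1}\chi_\ell x^\ell$,
depending only on $F$ and with all roots in $[0,1]$, such that for every
pattern $\sigma$,
\[
 \sum_{\ell=1}^{k+1}\chi_\ell\,\Prb_\ell(\sigma_w=\sigma)=0.
\]
Here $\Prb_\ell$ is the uniform distribution on words $w$ of length $\ell$.
\end{lemma}

For $w=\alpha_1\cdots\alpha_\ell$ put $K_w=K_{\alpha_1}\cdots K_{\alpha_\ell}$,
so that $\T^\ell$ is the average of $K_w$ over words of length $\ell$. An entry
of $K_w$ counts maps $V(C_w)\to[n]$ that have prescribed first and last links,
are injective on each block, and send all edges except $e_0$ into $H$. Each map
has weight $(n^ap^b)^{-\ell}$. Let $K_w^\circ$ be the contribution of the
injective maps.

\begin{lemma}[Chain counts]\label{lem:counts}
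Let $H$ be typical, and let $w,w'$ have length at most $L$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\|K_w\|=O(1)$ and $\|K_w-K_w^\circ\|=O(\eps^8)$.
\item If $C_w,C_{w'}$ are sunflower chains and $\sigma_w=\sigma_{w'}$, then
$\|K_w-K_{w'}\|=O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stable}, assuming
Lemmas~\ref{lem:pattern} and~\ref{lem:counts}]
Take $P=\chi^M$. For a word $w$ of length $\ell\le k+1$, let $c_w$ be
$\chi_\ell$ divided by the number of words of that length. Then
\[
 \chi(\T)=\sum_\sigma G_\sigma,\qquad
 G_\sigma=\sum_{w:\,\sigma_w=\sigma}c_wK_w,\qquad
 \sum_{w:\,\sigma_w=\sigma}c_w=0 .
\]
So $P(\T)$ is a sum of $O(1)$ products $G_{\sigma_1}\cdots G_{\sigma_M}$, and
each factor has norm $O(1)$. Fix one such product.

Given words $w_1,\dots,w_M$ with these patterns, let $E_0,\dots,E_M$ be the
links of $C_{w_1\cdots w_M}$ at which the words begin and end. The way in which
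these ordered sets overlap depends only on $\sigma_1,\dots,\sigma_M$. By the
sunflower lemma, $R$ of them form a sunflower, and we may choose their indices
in terms of the patterns alone. Let $i$ and $j$ be the least and greatest of
these indices. Then
\[
 G_{\sigma_{i+1}}\cdots G_{\sigma_j}
 =\sum c_{w_{i+1}}\cdots c_{w_j}\,K_{w_{i+1}\cdots w_j}.
\]
All the chains on the right are sunflower chains with the same pattern, and the
coefficients sum to zero. By Lemma~\ref{lem:counts}(ii), this matrix has norm
$O(\eps)$. Hence so does the whole product.
\end{proof}

\subsection{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:pattern}]
Build a random word one step at a time. The ordering of $f_{\ell+1}$ is
uniform, so $e_0\cap e_\ell$ is glued to a uniformly random subset of
$f_{\ell+1}$ of the same size. Hence $|e_0\cap e_\ell|$ is a homogeneous Markov
chain on $\{0,\dots,k\}$, started at $k$. It never increases, so its transition
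matrix is triangular, with diagonal entries in $[0,1]$. The diagonal entry at
$k$ is zero, since $f\ne f'$ in every step.

Let $\chi$ be the characteristic polynomial of this matrix. It has the required
form, and the Cayley--Hamilton theorem gives
$\sum_\ell\chi_\ell\Prb_\ell(|\sigma_w|=j)=0$ for each $j$. The first and last
links have independent uniform orderings. So for every $\ell\ge1$, the pattern
$\sigma_w$ is uniformly distributed given its size, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counts}]
By (T2), every $K_\alpha$ has row sums $1+O(\eps)$, so $\|K_w\|=O(1)$. In a
non-injective map, some block uses a vertex $x$ that lies in an earlier block
but outside its own incoming link. Given the earlier blocks there are $O(1)$
choices of $x$. By (T3), each choice leaves total weight at most $\eps^8$ for
that block. This proves (i).

Now let $C_w$ be a sunflower chain of length $\ell$, and put $j=|\sigma_w|$.
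The entry $K^\circ_w(\be,\be')$ is zero unless $\be'$ is an edge of $H$ and
$\be,\be'$ overlap exactly as $\sigma_w$ prescribes. In that case (T2) shows
that it equals
\[
 (1+O(\eps))\,\frac{n^{\ell a-(k-j)}p^{\ell b-1}}{(n^ap^b)^\ell}
 =\frac{1+O(\eps)}{n^{k-j}p}.
\]
Thus $K_w^\circ$ and $K_{w'}^\circ$ agree entrywise up to a factor
$1+O(\eps)$, and (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Write $P(x)=\prod_{i=1}^L(x-\theta_i)$. Let $v_i$ be obtained from
$(x-\theta_1)\cdots(x-\theta_i)$ by replacing each $x^\ell$ with $u_\ell$. Then
$v_0=u_0$ and $|v_L|\le\delta$. For $i<L$, with $\lambda=b\theta_{i+1}\ge0$,
the hypothesis gives
\[
 v_i(\tau)+\lambda\int_0^\tau v_i=\gamma(\tau),\qquad
 \gamma(\tau)=-b\int_0^\tau v_{i+1}+O(\delta).
\]
The solution is
$v_i(\tau)=\gamma(\tau)-\lambda\int_0^\tau\ee^{-\lambda(\tau-s)}\gamma(s)\,ds$.
Hence $\sup|v_i|\le2\sup|\gamma|\le2bt\sup|v_{i+1}|+O(\delta)$. Apply this for
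$i=L-1,\dots,0$.
\end{proof}

\section{Tracking the process}\label{sec:track}

This section proves Proposition~\ref{prop:handoff}. We need one property of
the tracked templates.

\begin{lemma}[Tracked templates are safe]\label{lem:safe}
If $(C,I)$ is tracked, $I\subsetneq U\subseteq V(C)$ and $\tau\le\tau_\star$,
then $\phi_{C[U],I}\ge n^\eta=\eps^{-10}$.
\end{lemma}

\subsection{Bootstrap}

\begin{proof}[Proof of Proposition~\ref{prop:handoff}, assuming
Lemma~\ref{lem:safe}]
Let $\zeta$ be the infimum of the times at which $H_\tau$ is not typical, or
$\tau_\star$ if that is smaller. At time $0$ the left sides of (T1)--(T3) are
$O(1/n)$, so $\zeta>0$. We show that, with probability $1-n^{-\omega(1)}$, each
left side is $o(1)$ times its bound on all of $[0,\zeta]$. These quantities are
right-continuous, so this forces $\zeta=\tau_\star$ and implies $\mathcal G$.

\medskip\noindent\emph{Survival of a bounded set.}
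Let $\tau<\zeta$. Two distinct edges of $H_\tau$ lie together in
$O(\eps^8d)$ copies, by (T3) for chains of length one. So a bounded set
$S\subseteq H_\tau$ of edges loses a member at rate
\begin{equation}\label{eq:rate}
 |S|+\sum_{u\in S}y_u+O(\eps^8).
\end{equation}
This is at least $|S|-O(\eps^2)$, and $\eps^2\tau_\star=o(1)$. Hence
\begin{equation}\label{eq:spread}
 \Prb(S\subseteq H_\tau,\ \zeta\ge\tau)\le\ee^{-(|S|-O(\eps^2))\tau}\le2p^{|S|}.
\end{equation}
This proves the second assertion of the proposition.

\medskip\noindent\emph{Condition (T3).}
Fix $(C,I)$, $\psi$, $x$, an integer time $\tau\le\tau_\star$ and a constant
$j$. Expand $(X^x_{C,\psi})^j$ as a sum over $j$-tuples of injections that
extend $\psi$ and use $x$. Apply \eqref{eq:spread} to the union of the images
of their tested edges, and sum over the injections one at a time.

For each injection, let $U$ be the set of vertices that it maps to $\psi(I)$,
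to $x$, or into an earlier image. Then $U\supsetneq I$. Given $U$ there are
$O(n^{v(C)-|U|})$ choices, and each adds at least $e(C)-e(C[U])$ new edges. By
Lemma~\ref{lem:safe},
\[
 n^{v(C)-|U|}p^{e(C)-e(C[U])}=\phi_{C,I}/\phi_{C[U],I}\le\eps^{10}\phi_{C,I}.
\]
So $\E[(X^x_{C,\psi})^j\one_{\zeta\ge\tau}]=O_j(\eps^{10j})$. As $j$ is
arbitrary, Markov's inequality and a union bound show that, with probability
$1-n^{-\omega(1)}$, all $X^x_{C,\psi}\le\eps^9$ at all integer times up to
$\zeta$. Extension counts never increase, and $\phi_{C,I}$ changes by a bounded
factor in unit time. Thus $X^x_{C,\psi}=O(\eps^9)$ on $[0,\zeta]$.

\medskip\noindent\emph{Condition (T2).}
Write $X=X_{C,\psi}$, and let
\[
 Y=Y_{C,\psi}=\frac1{\phi_{C,I}}\sum_{\text{extensions}}\ \sum_u y_u,
\]
where $u$ runs over the images of the tested edges. Before $\zeta$ we have
$Y=O(\eps^2)$. The term $|S|$ in \eqref{eq:rate} cancels the decay of
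$\phi_{C,I}$, so $X$ has drift $-Y+O(\eps^8)$.

An extension destroyed by deleting a copy $A$ uses a vertex of $A$ outside
$\psi(I)$. By (T3), all jumps of $X$ up to and including time $\zeta$ are
therefore $O(\eps^8)$. By \eqref{eq:rate} and (T2), the jump sizes weighted by
their rates sum to $O(1)$. So the martingale part $\mathcal M$ of $X$, stopped
at $\zeta$, has predictable quadratic variation
$\langle\mathcal M\rangle=O(\eps^8\log n)$.

For $\lambda=\pm\eps^{-4}$ the process
$\exp(\lambda\mathcal M-\lambda^2\langle\mathcal M\rangle)$ is a
supermartingale, because $\ee^s-1-s\le s^2$ for $|s|\le1$. Hence
$\Prb(\sup|\mathcal M|>\eps^3)\le\exp(-\eps^{-1}+O(\log n))$. With probability
$1-n^{-\omega(1)}$ we obtain, for all tracked templates and all $\psi$,
\begin{equation}\label{eq:X}
 X(\tau)=1-\int_0^\tau Y+O(\eps^3)\qquad(0\le\tau\le\zeta).
\end{equation}
In particular $X=1+O(\eps^2\log n)$ on $[0,\zeta]$.

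\medskip\noindent\emph{Condition (T1).}
This step is deterministic given \eqref{eq:X}. Both $\T$ and $y$ now depend on
time. Let $\tau<\zeta$ and $1\le\ell\le L$. We average \eqref{eq:X} over the
chains $C_w$ of length $\ell$, with $e_0$ mapped to a fixed $\be$.

By Lemma~\ref{lem:counts}(i), admitting the maps that are injective only on
blocks changes $X$ and $Y$ by $O(\eps^8)$. After this change, the average of
$X$ is $(\T^\ell\one)_e$. In $Y$, consider the terms in which $u$ is one of the
$b$ edges of the $i$th block other than $e_{i-1}$. Summing over the later
blocks gives a factor $1+O(\eps)$, by (T2). Since $\|y\|\le\eps^2$,
\eqref{eq:T} shows that these terms have average $b(\T^iy)_e+O(\eps^3)$.
Therefore
\[
 \T^\ell\one=\one-b\int_0^\tau\sum_{i=1}^\ell\T^iy+O(\eps^3\log n)
\]
in every coordinate. This also holds for $\ell=0$. Subtract consecutive
equations and use $\T\one-\one=y$ to get
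\[
 \T^\ell y=-b\int_0^\tau\T^{\ell+1}y+O(\eps^3\log n)\qquad(0\le\ell<L).
\]
Theorem~\ref{thm:stable} gives $\|P(\T)y\|=O(\eps^3)$. By Lemma~\ref{lem:ode}
with $u_\ell=(\T^\ell y)_e$, we have $\|y\|=O(\eps^3\log^{L+1}n)$ before
$\zeta$. Finally, $1+y_e$ is an average of variables $X$, so its jump at
$\zeta$ is $O(\eps^8)$. Thus $\|y\|=o(\eps^2)$ on $[0,\zeta]$.
\end{proof}

\subsection{Subgraphs of chains}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Recall that $np^\rho\ge n^\eta$. For a single edge,
$\phi_{C[U],I}\ge\min\{n,n^{k-1/\rho}\}\ge n^\eta$.

Next, if $C$ is a chain and $U$ contains its first or last link, then
\begin{equation}\label{eq:oneend}
 e(C[U])-1\le\rho\,(|U|-k).
\end{equation}
By symmetry we may suppose that $U\supseteq e_0$. Let $U$ contain $s_i$
vertices of $F_i$ outside $e_{i-1}$. Apply \eqref{eq:balance} to the
subhypergraph of $F_i$ induced by these vertices and $e_{i-1}$. It shows that
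$U$ contains at most $\rho s_i$ edges of $F_i$ other than $e_{i-1}$. Summing
over $i$ gives \eqref{eq:oneend}. For $I=e_0$ we deduce that
$\phi_{C[U],I}\ge(np^\rho)^{|U|-k}\ge n^\eta$.

Finally, let $C$ be a sunflower chain with core $J$, so $|I|=2k-|J|$. Suppose
that $U\cap e_h=J$ for some member $e_h$ of the sunflower. Split $C$ at $e_h$,
and let $U_1,U_2$ be the parts of $U$ in the two halves. Then
$|U_1|+|U_2|=|U|+|J|$. Applying \eqref{eq:oneend} to both halves gives
\[
 e(C[U])-2\le\rho\,(|U_1|+|U_2|-2k)=\rho\,(|U|-|I|),
\]
so $\phi_{C[U],I}\ge(np^\rho)^{|U|-|I|}\ge n^\eta$. Otherwise $U$ meets each of
the $R$ members outside $J$, so $|U|\ge R$. Then \eqref{eq:oneend} gives
\[
 \phi_{C[U],I}\ge n^{|U|-2k}p^{\rho(|U|-k)}\ge n^{-k+\eta(R-k)}\ge n^\eta.\qedhere
\]
\end{proof}

\part{After the handoff}

In Sections~\ref{sec:tree} and~\ref{sec:collide} we fix a typical $H_\star$ and
prove Proposition~\ref{prop:cont}. Edges and copies are those of $H_\star$, and
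$\T$ is its matrix. Section~\ref{sec:cycles} proves
Proposition~\ref{prop:cycles}.

\section{Survival in the independent model}\label{sec:tree}

\subsection{The backwards query}

Give the copies independent uniform priorities in $[0,1]$. Go through them in
increasing order, deleting each one whose edges are all still present. Every
deleted copy is uniform among those present, so the result has the law of
$H_{\rm fin}$ given $H_\star$.

For an edge $v$ we define a rooted tree. The root is the trivial walk at $v$ in
the incidence graph. The other nodes are the non-backtracking walks from $v$
that end at a copy, and the children of a node are its continuations to the
next copy. A node ending with $u,A$ has \emph{type} $(u,A)$, \emph{label} $A$
and \emph{focus} $A-u$. Its children have the types $(u',B)$ with $u'\in A-u$
and $u'\in B\ne A$. The root has focus $\{v\}$.

Put $\Delta=2rD$. By (T1), for any given starting point and any given length at
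most $2j$, the incidence graph has at most $\Delta^j$ walks.

Suppose that the nodes have priorities, the root having priority $1$. Call a
node \emph{open} if it has no open child of strictly smaller priority. We use
two assignments of priorities.

In the \emph{real model}, each node gets the priority of its label. Then a node
of priority $t$ is open exactly when no edge of its focus is deleted before
time $t$. To see this, use induction on $t$. If a copy $B$ deletes an edge $u'$
of the focus before $t$, then the child of type $(u',B)$ is open. Conversely,
suppose that a child of type $(u',B)$ and priority $s<t$ is open. Then $B-u'$
is present just before $s$, so $u'$ is deleted at time $s$ or earlier. In
particular, the root is open exactly when $v\in H_{\rm fin}$.

In the \emph{independent model}, the non-root nodes get independent uniform
priorities. A decreasing path of length $j$ starts at a given node with
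probability at most $\Delta^j/j!$, which tends to zero. So openness is almost
surely well defined.

\subsection{The survival equations}

In the independent model, let $g_{v,A}(t)$ be the probability that a node of
type $(v,A)$ is open and has priority below $t$. Put
$q_v(t)=\prod_{A\ni v}(1-g_{v,A}(t))$. Disjoint subtrees are independent, so
the root $v$ is open with probability $q_v(1)$, and
\begin{equation}\label{eq:g}
 g_{v,A}(t)=\int_0^t\prod_{u\in A-v}\ \prod_{B\ni u,\,B\ne A}
 \bigl(1-g_{u,B}(t')\bigr)\,dt'.
\end{equation}
In particular these functions are continuously differentiable.

\begin{lemma}[Independent survival]\label{lem:survive}
For all $v$, $A\ni v$ and $t\in[0,1]$ we have $g_{v,A}(t)\le\eps^2$ and
$q_v(t)=(1+O(\eps))Q(t)$.
\end{lemma}

\begin{proof}
Write $q_v=Q\ee^{z_v}$ and use the time $s=-\log Q(t)$. Then $ds=DQ^b\,dt$ and
$s=O(\log n)$. Consider the longest initial interval on which all
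$g_{v,A}\le\eps^2$ and all $|z_v|\le\eps$. On it, \eqref{eq:g} gives
\[
 \frac{dg_{v,A}}{ds}=\frac1{DQ^b}\prod_{u\in A-v}\frac{q_u}{1-g_{u,A}}
 =\frac1D\Bigl(1+\sum_{u\in A-v}z_u+O(\eps^2)\Bigr).
\]
Hence $g_{v,A}=O(D^{-1}\log n)=o(\eps^2)$. By (T1) and \eqref{eq:T},
\[
 \frac{dz_v}{ds}=1-\sum_{A\ni v}\frac1{1-g_{v,A}}\,\frac{dg_{v,A}}{ds}
 =-b(\T z)_v+O(\eps^2).
\]
The matrix $\T$ is now fixed, and it has nonzero entries only in columns that
are edges. We may therefore restrict it to edges and apply its powers to this
equation. As $z(0)=0$, we get
\[
 \T^\ell z=-b\int_0^s\T^{\ell+1}z+O(\eps^2\log n)\qquad(0\le\ell<L).
\]
Theorem~\ref{thm:stable} gives $\|P(\T)z\|=O(\eps^2)$. By Lemma~\ref{lem:ode},
$\|z\|=O(\eps^2\log^{L+1}n)=o(\eps)$. Both assumed bounds have improved, so by
continuity the interval is all of $[0,1]$.
\end{proof}

\section{Bounding collisions}\label{sec:collide}

To decide whether a node is open, we \emph{visit} it as follows. Read the
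priorities of all its children. Visit the children whose priority is smaller
than its own, in increasing order, and stop at the first open one. Ties are
broken by a fixed rule.

Choose independent uniform edges $v,v'$, and visit the root of the tree of $v$
and then that of a separate tree of $v'$. A \emph{collision} occurs if we read
the priorities of two nodes with the same label. Let $\Xi$ be the probability
of a collision in the independent model.

\begin{lemma}[Collisions]\label{lem:collide}
We have $\Xi=O(\Delta^{23}\beta+\Delta^{-2}+\Delta^{17}/N)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cont}, assuming
Lemma~\ref{lem:collide}]
Before the first collision, the priorities read are independent and uniform in
both models. So the two runs can be coupled to agree with probability at least
$1-\Xi$. Put $Z=e(H_{\rm fin})/N$ and $\bar q=N^{-1}\sum_vq_v(1)$. Comparing
the probabilities that the first root is open, and that both roots are open,
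gives
\[
 |\E Z-\bar q|\le\Xi,\qquad |\E Z^2-\bar q^2|\le\Xi .
\]
Hence $\E(Z-\bar q)^2\le3\Xi$. Now $\bar q=(1+O(\eps))Q(1)$ by
Lemma~\ref{lem:survive}, while $Q(1)^2\ge1/\Delta$ and $1/\Delta=O(\eps^2)$.
Dividing by $Q(1)^2$ gives the proposition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collide}]
\emph{Visiting a path.}
Let $x_1,\dots,x_j$ be non-root nodes, each a child of the previous one. Call
this path \emph{active} if its priorities decrease and none of $x_2,\dots,x_j$
has an open sibling of smaller priority. If $x_j$ is visited then the path is
active. Activity depends only on the priorities in the subtree of $x_1$, and
not on those strictly below $x_j$.

Condition on the priorities $t_1>\dots>t_j$ along the path. The conditions at
$x_2,\dots,x_j$ concern disjoint subtrees. If $x_{i-1}$ has type $(u,A)$ and
$x_i$ has type $(u',B)$, the condition at $x_i$ has probability
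\[
 \frac1{1-g_{u',B}(t_i)}\prod_{u''\in A-u}\frac{q_{u''}(t_i)}{1-g_{u'',A}(t_i)}
 \le2Q(t_i)^b,
\]
by Lemma~\ref{lem:survive}. So the path is active with probability at most
\[
 \omega_j=\frac{\mu^{j-1}}{(j-1)!},\qquad\text{where}\quad
 \mu=\int_0^12Q^b\,dt=\frac{2\log(1+bD)}{bD}.
\]
Put $\omega_0=1$. Since $r/b\le3/2$, we have $\mu\Delta\le6\log\Delta$, so
\begin{equation}\label{eq:sum}
 \sum_{j\ge0}\omega_j\Delta^j=1+\Delta\ee^{\mu\Delta}\le2\Delta^7 .
\end{equation}

\medskip\noindent\emph{Collisions within one tree.}
Consider two distinct nodes with the same label $B$. They are both read only if
both their parents are visited. Let $o$ be the last common ancestor of the
parents, which may be one of them. Say that $o$ has depth $h$, and that the
parents have depths $h+i$ and $h+j$ with $i\le j$. The routes to the parents
consist of three disjoint paths with $h$, $i$ and $j$ non-root nodes. Their
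activities depend on disjoint sets of priorities. So both parents are visited
with probability at most $\omega_h\omega_i\omega_j$.

We count such pairs for given $h,i,j$, over all roots. In the incidence graph,
a pair consists of a stem from the root to the endpoint of $o$, and two
different non-backtracking arms from there to $B$. Given $B$, there are at most
$\Delta^{i+1}$ choices for the shorter arm, traced backwards, and then at most
$\Delta^h$ choices for the stem. There are at most $\Delta^{j+1}$ choices for
the longer arm.

If $B$ is not bad, the longer arm has length greater than $2\kappa$, and its
last $2\kappa$ steps are determined by where they start. It then has at most
$\Delta^{j+1-\kappa}$ choices. There are $\beta N$ bad copies and at most
$N\Delta$ copies in all, so the number of pairs is at most
\[
 N\Delta^{h+i+j+2}\bigl(\beta+\Delta^{1-\kappa}\bigr).
\]
Multiply by $\omega_h\omega_i\omega_j/N$ and sum using \eqref{eq:sum}. As
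$\kappa=26$, each tree contributes $O(\Delta^{23}\beta+\Delta^{-2})$ to $\Xi$.

\medskip\noindent\emph{Collisions between the trees.}
Over all roots, at most $\Delta^{i+1}$ nodes of depth $i+1$ have a given label,
and each is read with probability at most $\omega_i$. By \eqref{eq:sum}, the
tree of a uniform root reads that label with probability at most $2\Delta^8/N$.
The two trees are independent, so they read a common label with probability at
most $N\Delta(2\Delta^8/N)^2=4\Delta^{17}/N$.
\end{proof}

\section{Short incidence cycles}\label{sec:cycles}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
The two walks from a bad copy pass through a family of at most $2\kappa+1$
copies whose incidence graph is connected and contains a cycle. We claim that
the union $S$ of this family has $\exc(S)\ge1/a$.

Adding a copy $A$ to a $k$-graph $S'$ changes the excess by $-\exc(A\cap S')$,
where $A\cap S'$ consists of the common vertices and common edges. By
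\eqref{eq:balance}, this change is nonnegative if $A$ shares an edge with $S'$.
By strict balance, it is positive if $A$ shares at least two edges but not all
of its edges.

Take a shortest cycle $A_1,e_1,\dots,A_\ell,e_\ell$ in the incidence graph of
the family. Build $S$ by adding $A_1,\dots,A_\ell$ in order and then the other
copies, each sharing an edge with an earlier one. The copy $A_\ell$ shares
$e_{\ell-1}$ and $e_\ell$ with the earlier copies. It also has an edge in none
of them. This is clear if $\ell=2$. If $\ell\ge3$, take any third edge $e$ of
$A_\ell$. If $e$ lay in some $A_i$ with $i<\ell$, then the path $A_\ell,e,A_i$
and the shorter arc from $A_\ell$ to $A_i$ would contain a cycle of length at
most $\ell+2<2\ell$, a contradiction. Hence $\exc(S)>0$. The claim follows
because $a\exc(S)$ is an integer.

There are $O(1)$ isomorphism types of such $S$, each with $O_F(1)$ vertices. By
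Proposition~\ref{prop:handoff}, the expected number of embeddings of a given
type in $H_\star$, on the event $\mathcal G$, is at most
\[
 2n^{v(S)}p_\star^{e(S)}
 =2n^kp_\star\,(np_\star^\rho)^{v(S)-k}\,p_\star^{\exc(S)}
 \le2n^kp_\star\,n^{-1/b+O_F(\eta)}.
\]
Here we used $np_\star^\rho=n^\eta$ and $p_\star^{1/a}=n^{-(1-\eta)/b}$. Each
embedding accounts for $O(1)$ bad copies, and $N=\Theta(n^kp_\star)$ on
$\mathcal G$. Dividing by $N$ completes the proof.
\end{proof}

\end{document}
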